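\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\frg}{\mathfrak g}
\newcommand{\frk}{\mathfrak k}
\newcommand{\frm}{\mathfrak m}
\newcommand{\frp}{\mathfrak p}
\newcommand{\frs}{\mathfrak s}
\newcommand{\fru}{\mathfrak u}
\newcommand{\caE}{\mathcal E}
\newcommand{\caO}{\mathcal O}
\newcommand{\caP}{\mathcal P}
\newcommand{\caV}{\mathcal V}
\newcommand{\caX}{\mathcal X}
\newcommand{\eps}{\epsilon}
\newcommand{\lam}{\lambda}
\newcommand{\mic}{\mathrm{mic}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\Perv}{Perv}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ind}{Ind}
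\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\artanh}{artanh}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{example}[prop]{Example}
\newtheorem{definition}[prop]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Kazhdan-Lusztig polynomials with arbitrary local systems]{real and p-adic Kazhdan-Lusztig polynomials with arbitrary local systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lam$ be a semisimple element in the Lie algebra of a connected complex reductive group $G$, with centralizer $L$ and $-1$-eigenspace $\frg(-1)$. When the simple factors of $G$ are classical, we prove that every local intersection homology polynomial for $L$ acting on $\frg(-1)$, with coefficients in any equivariant local system, is a Kazhdan-Lusztig-Vogan polynomial of a real group. This includes the nonabelian local systems of spin groups, which are matched with representations of nonlinear real groups. Microlocal multiplicities are matched as well. In each exceptional type we show that no pullback can reach all local systems. There we use covers of degree three to express the polynomials of certain nonabelian local systems, including the five on the open orbit for $F_4(a_3)$, through real ones.
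\end{abstract}

\maketitle

\section{introduction}

Theorem \ref{t:main} below shows that, in classical types, all the Kazhdan-Lusztig polynomials attached to a graded Lie algebra occur in the representation theory of real groups. No condition is placed on the isogeny class, the grading, or the local system. These polynomials govern unipotent representations of split $p$-adic groups and their inner forms, so the decomposition numbers for such representations can be read from character formulas for real groups.

To be more precise, let $G$ be connected and reductive, and let $\lam\in\frg$ be semisimple. The centralizer $L$ of $\lam$ has finitely many orbits on the $-1$-eigenspace $\frg(-1)$ of $\ad(\lam)$ \cite{Vi}. Two irreducible equivariant local systems $\psi,\gamma$ on orbits determine a local intersection homology polynomial $P_{\psi,\gamma}$ \cite{Lu1}, which we call a $p$-adic polynomial. The real polynomials are defined in the same way from the orbits of a symmetric subgroup $K$ on a partial flag variety $\caP$ \cite{V1}.

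The comparison of the two families goes back to Zelevinsky \cite{Ze} and Ciubotaru-Trapa \cite{CT} for $\GL(n)$. Our starting point is the work of Barchini and Trapa \cite{BT}. Under a hypothesis on $(G,\lam)$, and after choosing an ordering of certain parabolic subalgebras, they construct a map $\frg(-1)\to\caP$. It induces a pullback $\varphi$ of local systems, and \cite[Theorem 3.1]{BT} states that
\begin{equation}\label{e:intro}
P_{\varphi(\psi),\varphi(\gamma)}=P_{\psi,\gamma}.
\end{equation}
This says nothing about local systems outside the image of $\varphi$. Surjectivity for $\GL(n)$, $\Sp(2n)$ and $\SO(n)$, with a suitable ordering, is recorded in \cite[Remark 4.8]{BT}. But irreducible $K$-equivariant local systems on $\caP$ have rank one and monodromy $\pm1$. So $\varphi$ misses the local systems for $\SL(n)$ of order greater than two. As noted in \cite[Remark 3.2]{BT}, it also misses those of higher rank for spin groups and exceptional groups.

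We recover all the missing local systems in classical types by allowing twisted sheaves on $\caP$. These correspond to nonintegral infinitesimal characters and to nonlinear covers, whose Kazhdan-Lusztig theory is studied by Renard and Trapa \cite{RT}. The local systems for $\SL(n)$ come from $\GL(n,\C)$ viewed as a real group. The genuine local systems for spin groups come from covers of $\SO_0(p,q)$ and $\SO^*(2m)$. Our embedding of $\frg(-1)$ involves no ordering. The key step is to construct a left inverse to it on the level of quotient stacks. Every local system can then be carried to the real side, and a characteristic class calculation identifies the twist that it acquires. The outcome is an equivalence of categories (Theorem \ref{t:equiv}) under which $\varphi$ is a bijection and \eqref{e:intro} holds.

One would like the same result for all $G$. Theorem \ref{t:main}(b) shows that it is false, for any matching given by pullback, as soon as $G$ has an exceptional factor. Section \ref{s:finite} therefore replaces pullback by a finite pushforward. There are ten even nilpotent orbits with nonabelian component group in the adjoint exceptional groups. For exactly seven of the corresponding $\lam$, this method reaches every local system on the open orbit in $\frg(-1)$ (Theorem \ref{t:exc}). One of the seven is $F_4(a_3)$, where the hypothesis of \cite{BT} fails \cite[Example 2.6]{BT}. We do not obtain all the $p$-adic polynomials in exceptional types.

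There is other related work. Kinser, Lanini and Rajchgot \cite{KLR} construct Zelevinsky maps for symmetric quivers. Deng, Huang, Xu and Zhao \cite{DHXZ1,DHXZ2} compare real and $p$-adic parameter stacks in the opposite direction, passing to $p$-adic groups of larger rank. The finite projection in Section \ref{s:finite} is modeled on one used by Achar and Henderson \cite{AH} for the affine Grassmannian.

\section{matching of orbits}\label{s:orbits}

Assume that $\ad(\lam)$ has integer eigenvalues (see Remark \ref{r:integral}). Write $\frg(i)$ for its eigenspaces and put $V=\frg(-1)$. Let $\fru$ and $\bar\fru$ be the sums of the positive and of the negative eigenspaces, with groups $U$ and $\bar U$. Put $P=LU$ and $\caP=G/P$. Let $\theta$ be conjugation by $y=\exp(\pi\sqrt{-1}\,\lam)$, and let $K$ be the identity component of $G^\theta$. Set
\[
\bar N=\bar U\cap K,\qquad \bar\frs=\frg(-1)\oplus\frg(-3)\oplus\cdots.
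\]
Each $u\in\bar U$ factors uniquely as $n\exp(s)$ with $n\in\bar N$ and $s\in\bar\frs$, namely with $s=\frac12\log(\theta(u)^{-1}u)$. This gives $L$-equivariant coordinates on the open cell,
\begin{equation}\label{e:chart}
\bar N\times\bar\frs\ \xrightarrow{\ \sim\ }\ \bar U\cdot\frp,\qquad (n,s)\mapsto n\exp(s)\cdot\frp.
\end{equation}

Now suppose $G$ is $\GL(E)$, $\Sp(E)$ or $\SO(E)$, with $\dim E\ge3$ in the last case. Let $E_i$ be the $i$-eigenspace of $\lam$. For $\GL(E)$ we add a scalar to $\lam$ so that its eigenvalues are positive integers. In the other cases the index $i$ runs over either $\Z$ or $\frac12+\Z$. Put
\[
F_\circ^i=\bigoplus_{j\ge i}E_j,\qquad E^{(i)}=\bigoplus_{j\in i+2\Z}E_j,
\]
and let $p_i$ be the projection of $E=E^{(i)}\oplus E^{(i+1)}$ onto $E^{(i)}$. We regard $G/P$ as the orbit of the filtration $F_\circ$. When there is a form $\langle\ ,\ \rangle$, every $F$ in this orbit satisfies $(F^i)^\perp=F^{1-i}$, and $E^{(i)}$ is dual to $E^{(-i)}$.

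\begin{definition}\label{d:eps}
(i) Let $G$ be $\Sp(E)$ or $\SO(E)$. Odd powers of elements of $\bar\frs$ lie in $\bar\frs$, so $a\mapsto\artanh(a)=a+a^3/3+\cdots$ is an automorphism of the variety $\bar\frs$. For $a\in\bar\frs$ and $x\in V$, define
\[
u(a)=\exp(\artanh a)=(1-a^2)^{-1/2}(1+a),\qquad \eps(x)=u(x)F_\circ.
\]

(ii) Let $G=\GL(E)$. In this case we change the symmetric pair to $(G\times G,G)$. Thus $\caP$ will mean $G/P\times G/P$, with $K=G$ and $\bar N=\bar U$ acting diagonally. Define
\[
\eps(x)=\bigl(F_\circ,\ (1-x)F_\circ\bigr).
\]

In both cases $\eps:V\to\caP$ is $L$-equivariant. Put $Y=K\cdot\eps(V)$, and put $Q_\caO=K\cdot\eps(\caO)$ for an $L$ orbit $\caO$ on $V$.\qed
\end{definition}

The map in (ii) is Zelevinsky's. The map in (i) is the map $x\mapsto(1+x)F_\circ$ of \cite{CT}, corrected by a factor that makes $1+x$ an isometry.

\begin{example}\label{ex:spin9}
Take $\dim E=9$ and $\lam=(2,1,1,0)$ in $\mathfrak{so}(E)$. A generic $x\in V$ has Jordan blocks of sizes $5,3,1$. Its stabilizer in $L\subset\SO(9)$ is the group $(\Z/2)^2$ of sign changes on the blocks with determinant one. The preimage $\Delta$ of this group in $\Spin(9)$ is nonabelian of order eight, and so gives a local system of rank two. Theorem \ref{t:equiv} matches it with a representation of the nonlinear double cover of $\SO_0(5,4)$ whose maximal compact subgroup is $\Spin(5)\times\SO(4)$.\qed
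\end{example}

\begin{remark}\label{r:integral}
For arbitrary semisimple $\lam$, pass to the identity component of the centralizer of $\exp(2\pi\sqrt{-1}\,\lam)$. This leaves $L$ and $V$ unchanged and makes $\lam$ integral. If the simple factors of $G$ are classical, so are those of the new group.\qed
\end{remark}

\section{statement of main results}

\subsection{Notation}\label{s:notation}
Let an algebraic group $J$ act on a smooth variety $X$ with finitely many orbits. Write $A_J(x)$ for the component group of the stabilizer $J_x$. A \emph{twist} is a class $c\in H^2_J(X,\Q/\Z)$. For some $d$ it is represented by a $\mu_d$-gerbe on the stack $[X/J]$. A $c$-twisted equivariant sheaf is a sheaf on this gerbe on which $\mu_d$ acts by its tautological character. Up to equivalence, the resulting category $\Perv(J,X,c)$ of perverse sheaves depends only on $c$. Locally on $X$, twisted sheaves are ordinary sheaves. We omit $c$ when it is zero.

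If $\tilde J\to J$ is a finite central extension, each character $\chi$ of the kernel gives a twist $c_\chi$, and
\begin{equation}\label{e:cover}
\Perv(\tilde J,X)=\bigoplus_\chi\Perv(J,X,c_\chi).
\end{equation}
For the extension that extracts an $n$th root of a character $\delta$, these twists are $\frac kn c_1(\delta)$ with $k\in\Z/n$. For the pullback of $\Spin(E)\to\SO(E)$ they are $0$ and $\frac12w_2(E)$, where $w_2$ is the equivariant Stiefel-Whitney class.

Let $\Xi(J,X,c)$ be the set of pairs $\gamma=(Q_\gamma,\caV_\gamma)$, where $Q_\gamma$ is an orbit and $\caV_\gamma$ is an irreducible $c$-twisted equivariant local system on it. Write $\con(\gamma)$ for the extension by zero and $\per(\gamma)$ for the simple perverse extension. Put
\[
P_{\psi,\gamma}=\sum_j\bigl[\mathcal H^{j-\dim Q_\gamma}(\per(\gamma))|_{Q_\psi}:\caV_\psi\bigr]\,q^{j/2}.
\]
The multiplicity of the conormal bundle of an orbit $Q$ in a characteristic cycle is written $m^\mic_Q$.

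Suppose $K$ is a connected symmetric subgroup of a reductive group $G'$, and $\caP$ is a partial flag variety for $G'$. A twist on $[\caP/K]$ is the sum of a twist $c_\chi$ for a finite cover $\tilde K$ of $K$ and a rational multiple of the Chern class of a $G'$-equivariant line bundle. After pullback to the full flag variety, localization \cite{BB} turns each $\per(\gamma)$ into an irreducible $(\frg',\tilde K)$-module with regular rational infinitesimal character. The $P_{\psi,\gamma}$ are then Kazhdan-Lusztig-Vogan polynomials of the real group $G_\R$ attached to $(\frg',\tilde K)$; see \cite{V1,RT}.

\subsection{The theorems}
The center of $G$ acts on each element of $\Xi(L,V)$ by a character $\chi$. This partitions $\Xi(L,V)$ into subsets $\Xi_\chi$, and $P_{\psi,\gamma}=0$ unless $\psi$ and $\gamma$ lie in the same subset.

\begin{theorem}\label{t:main}
Let $G$ be a connected complex reductive group.

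\textup{(a)} Suppose every simple factor of $G$ is classical. Let $\lam$ be any semisimple element and $\chi$ any central character. Then there are a connected symmetric subgroup $K$ of a reductive group, a partial flag variety $\caP$ for that group, a twist $c$, and a map $\eps:V\to\caP$ with the following properties. Each orbit $\caO$ is mapped into a $K$ orbit $Q_\caO$. Each $\gamma\in\Xi_\chi$ is the pullback of some $\gamma_\R\in\Xi(K,\caP,c)$. For all $\psi,\gamma\in\Xi_\chi$ and all $\caO$,
\begin{equation}\label{e:main}
P_{\psi,\gamma}=P_{\psi_\R,\gamma_\R},\qquad
m^\mic_\caO(\per(\gamma))=m^\mic_{Q_\caO}(\per(\gamma_\R)).
\end{equation}

\textup{(b)} Suppose $G$ has an exceptional simple factor. Then there are an integral $\lam$ and an element $(\caO,\mathcal L)\in\Xi(L,V)$ such that $\mathcal L$ is not the pullback of an element of any $\Xi(K,\caP,c)$ along any map from $\caO$ to a $K$ orbit.
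\end{theorem}

Part (a) follows from a more explicit statement. In it, $F^i$ denotes the tautological bundle on $\caP$. For $\GL(E)$ we write points of $\caP$ as $(F,R)$, so there are also bundles $R^i$.

\begin{theorem}\label{t:equiv}
In the setting of Definition \ref{d:eps}, choose a twist $b$ on $[V/L]$ and a twist $c$ on $[\caP/K]$ from the following list.
\begin{enumerate}
\item $G=\GL(E)$, $n=\dim E$, and $k\in\Z/n$:
\[
b=\tfrac kn c_1(E),\qquad c=\tfrac kn\sum_{i\ge1}\bigl(c_1(F^i)-c_1(R^{i+1})\bigr).
\]
\item $G=\Sp(E)$ or $\SO(E)$: $b=0$ and $c=0$.
\item $G=\SO(E)$, with the eigenvalues of $\lam$ in $\Z$:
\[
b=\tfrac12w_2(E),\qquad c=\tfrac12w_2(E^{(0)})+\tfrac12\sum_{i\ge1}c_1(F^i).
\]
\item $G=\SO(E)$, with the eigenvalues of $\lam$ in $\frac12+\Z$:
\[
b=\tfrac12w_2(E),\qquad c=\tfrac14c_1(E^{(1/2)})+\tfrac14c_1(F^{1/2})+\tfrac12\sum_{i\ge3/2}c_1(F^i).
\]
\end{enumerate}
Then $Y$ is smooth and locally closed in $\caP$, and $\caO\mapsto Q_\caO$ is a bijection onto the set of $K$ orbits on $Y$. Up to a shift, $\eps^*$ is an equivalence
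\[
\Perv(K,Y,c)\ \xrightarrow{\ \sim\ }\ \Perv(L,V,b).
\]
The induced bijection $\varphi:\Xi(K,Y,c)\to\Xi(L,V,b)$ preserves the polynomials $P_{\psi,\gamma}$ and the microlocal multiplicities.
\end{theorem}

\begin{remark}
In case (1) the group $G_\R$ is $\GL(n,\C)$. In case (2) it is $\Sp(p,q)$, $\Sp(2m,\R)$, $\SO_0(p,q)$ or $\SO^*(2m)$. In case (3) it is the cover of $\SO_0(p,q)$ with $\tilde K=\Spin(E^{(0)})\times\SO(E^{(1)})$. In case (4) it is the cover of $\SO^*(2m)$ on which the determinant of $K=\GL(m)$ has a fourth root. Nonlinear groups cannot be avoided in Example \ref{ex:spin9}, since for a linear group the irreducible local systems have rank one at every infinitesimal character.\qed
\end{remark}

\begin{remark}
Case (2) is the classical setting of \cite{BT}. We prove it along with the others and do not use the hypothesis \cite[(2.2)]{BT}. That hypothesis can fail in classical types: for $\Sp(4)$ and $\lam=(1,0)$, the parabolic $\frp$ is maximal and $\frg(-2)\neq0$.\qed
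\end{remark}

\section{proof of theorem \ref{t:main}}

Until Section \ref{s:mainproof} we work in the setting of Definition \ref{d:eps}.

\subsection{Preliminary results}
For $\Sp(E)$ and $\SO(E)$, attach to $F\in\caP$ the subspaces
\[
D^{i+1}=F^i\cap E^{(i+1)},\qquad R^{i+1}=D^{i+1}\oplus D^{i+2}.
\]
Then $R$ is a decreasing filtration, and
\begin{equation}\label{e:RF}
R^{i+1}\subset F^i\quad\text{for all }i.
\end{equation}
Let $Y'$ be the set of $F$ for which every $D^i$ has the same dimension as it does at $F_\circ$. For $\GL(E)$, let $Y'$ be the set of pairs $(F,R)$ satisfying \eqref{e:RF}, and put $u(x)=1$. In all cases $Y'$ is a locally closed $K$-stable subvariety of $\caP$.

\begin{lemma}\label{l:slice}
The map $(n,x)\mapsto n\eps(x)$ is an isomorphism of $\bar N\times V$ onto the intersection of $Y'$ with the open cell. Hence $Y$ is smooth and open in $Y'$. At the point $\eps(x)$,
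\begin{equation}\label{e:ateps}
F=u(x)F_\circ,\qquad R=u(x)(1-x)F_\circ.
\end{equation}
\end{lemma}

\begin{proof}
For $\GL(E)$, a point of the open cell is uniquely $(nF_\circ,n(1-a)F_\circ)$ with $n\in\bar N$ and $a\in\bar\fru$. Condition \eqref{e:RF} says that $aF_\circ^{i+1}\subset F_\circ^i$ for all $i$. This means $a\in V$.

In the other cases, \eqref{e:chart} writes a point of the open cell uniquely as $nu(a)F_\circ$ with $a\in\bar\frs$. We may take $n=1$. Write $v\in F_\circ^i$ as $v_0+v_1$, with $v_0\in E^{(i)}$ and $v_1\in E^{(i+1)}$. The operator $a$ interchanges these two summands and $(1-a^2)^{-1/2}$ preserves them. So $u(a)v$ lies in $E^{(i+1)}$ exactly when $v_0=-av_1$. Therefore
\[
D^{i+1}=u(a)(1-a)\{v_1\in F_\circ^i\cap E^{(i+1)}\mid av_1\in F_\circ^i\}.
\]
This has the dimension of $F_\circ^i\cap E^{(i+1)}$ for every $i$ if and only if $aE_{i+1}\subset F^i_\circ$ for every $i$, which again means $a\in V$. For $a\in V$, the same formula gives \eqref{e:ateps}.

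Finally, $Y$ is the union of the $K$ translates of the smooth open subset $\bar N\eps(V)$ of $Y'$.
\end{proof}

\begin{lemma}\label{l:smooth}
The morphism of stacks $\eps:[V/L]\to[Y/K]$ is representable, smooth and surjective, with connected fibers.
\end{lemma}

\begin{proof}
Its base change to $Y$ is the surjective map $K\times_LV\to Y$ sending $(k,x)$ to $k\eps(x)$. By Lemma \ref{l:slice} the differential is onto at each $(1,x)$, and so everywhere. The fiber over $w\in Y$ is $T/L$, where $T=\{k\mid k^{-1}w\in\eps(V)\}$. By Lemma \ref{l:slice} again, $(k,n)\mapsto kn^{-1}$ identifies $T\times\bar N$ with the open subset $\{k\mid k^{-1}w\in\bar N\eps(V)\}$ of the connected group $K$. So $T$ is irreducible.
\end{proof}

\subsection{A retraction}
The $D^i$ have constant rank on the smooth variety $Y$, so the $R^i$ are vector bundles there. Define $K$-equivariant bundles and maps on $Y$ by
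\[
\caE_i=F^i/R^{i+1},\qquad \mathbf x:\caE_{i+1}\to\caE_i,
\]
where $\mathbf x$ is induced by the inclusion $F^{i+1}\subset F^i$.

\begin{prop}\label{p:retract}
There is a morphism $r:[Y/K]\to[V/L]$ with $r\circ\eps\simeq\mathrm{id}$, under which the bundle $E_i$ pulls back to $\caE_i$.
\end{prop}

\begin{proof}
For $\GL(E)$, the stack $[V/L]$ classifies graded vector bundles with ranks $\dim E_i$, together with an endomorphism of degree $-1$. So $(\bigoplus\caE_i,\mathbf x)$ defines $r$. In the other cases we must also supply a nondegenerate form of the correct symmetry that pairs $\caE_i$ with $\caE_{-i}$ and makes $\mathbf x$ skew. For $\SO(E)$ with $E_0\ne0$ we need an orientation of $\caE_0$ as well.

For $f\in F^i$ and $f'\in F^{-i}$, put
\[
(f,f')=\langle p_if,f'\rangle=\langle p_if,p_{-i}f'\rangle.
\]
This has the same symmetry as $\langle\ ,\ \rangle$. It vanishes for $f\in D^{i+1}$, because then $p_if=0$. It vanishes for $f\in D^{i+2}$, because then $p_if=f\in F^{i+1}=(F^{-i})^\perp$. So it descends to $\caE_i\times\caE_{-i}$. For $f\in F^{i+1}$ and $f'\in F^{-i}$,
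\[
(\mathbf xf,f')+(f,\mathbf xf')=\langle p_if,f'\rangle+\langle p_{i+1}f,f'\rangle=\langle f,f'\rangle=0.
\]
Hence $\mathbf x$ is skew.

Next we restrict to $\eps(V)$. Since $F_\circ^i=E_i\oplus(1-x)F_\circ^{i+1}$, formula \eqref{e:ateps} shows that $v\mapsto u(x)v$ is an $L$-equivariant isomorphism $E_i\to\eps^*\caE_i$. For $v\in E_{i+1}$ we have $u(x)v\equiv u(x)xv$ modulo $R^{i+1}$, so $\mathbf x$ corresponds to $x$. For $v\in E_i$ and $v'\in E_{-i}$,
\[
(u(x)v,u(x)v')=\langle(1-x^2)^{-1/2}v,u(x)v'\rangle=\langle v,v'\rangle,
\]
since the remaining terms pair vectors of negative total degree. The form is therefore nondegenerate on $\eps(V)$, and so on all of $Y$.

The annihilator of $p_iF^i$ in $E^{(-i)}$ is $F^{1-i}\cap E^{(-i)}=D^{2-i}$. This gives an exact sequence
\begin{equation}\label{e:exact}
0\to D^{i+1}\to F^i\xrightarrow{p_i}E^{(i)}\to(D^{2-i})^*\to0.
\end{equation}
For integral indices, $p_0$ therefore induces an isometry
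\begin{equation}\label{e:E0}
\caE_0\simeq(D^2)^\perp/D^2,
\end{equation}
with the perpendicular taken in $E^{(0)}$. In the orthogonal case $K=\SO(E^{(0)})\times\SO(E^{(1)})$, so $\caE_0$ inherits a $K$-invariant orientation from $E^{(0)}$. We normalize it to agree with that of $E_0$ at $\eps(0)$. It then agrees along all of the connected set $\eps(V)$.

This defines $r$, and the isomorphisms $E_i\to\eps^*\caE_i$ give $r\circ\eps\simeq\mathrm{id}$.
\end{proof}

\subsection{Consequences of Proposition \ref{p:retract}}

\begin{cor}\label{c:equiv}
The conclusions of Theorem \ref{t:equiv} hold for every twist $b$ on $[V/L]$, with $c$ replaced by the twist $r^*b$ on $[Y/K]$.
\end{cor}

\begin{proof}
On orbits, $\eps$ is surjective and has a left inverse, so it is bijective.

Represent $b$ by a gerbe and $r^*b$ by its pullback. Then $\eps$ and $r$ lift to these gerbes. Shifted pullback along a smooth surjection with connected fibers is $t$-exact, and is fully faithful on perverse sheaves \cite[Proposition 4.2.5]{BBD}. By smooth descent this holds for representable morphisms of stacks. So by Lemma \ref{l:smooth} it holds for $\eps^*[e]$, where $e$ is the relative dimension.

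Given $\mathcal F\in\Perv(L,V,b)$, put $\mathcal G=r^*\mathcal F[-e]$. Then $\eps^*\mathcal G[e]\simeq\mathcal F$. Since $\eps^*[e]$ is $t$-exact and kills no nonzero object, $\mathcal G$ is perverse. Hence $\eps^*[e]$ is an equivalence.

Smooth pullback commutes with intermediate extension. Comparing simple objects, we see that $\eps^*$ gives a bijection between the irreducible local systems on $Q_\caO$ and those on $\caO$. It also commutes with cohomology sheaves, so the polynomials agree.

On the open set $\bar N\times V$ of $Y$, the orbit $Q_\caO$ is $\bar N\times\caO$. There $\per(\gamma)$ is the exterior product of a shifted constant sheaf with $\per(\varphi(\gamma))$. So the microlocal multiplicities agree.
\end{proof}

\subsection{Calculation of the twist}
The class $r^*b$ is defined only on $Y$. To obtain representations of a real group, we must extend it to $\caP$.

\begin{prop}\label{p:twist}
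In each case of Theorem \ref{t:equiv}, $r^*b$ is the restriction of $c$ to $Y$.
\end{prop}

\begin{proof}
Case (2) is trivial. Case (1) follows from $c_1(\caE_i)=c_1(F^i)-c_1(R^{i+1})$.

For $\SO(E)$, write $f_i=c_1(F^i)$ and $d_i=c_1(D^i)$ in $H^2_K(Y,\Z)$. Then $c_1(\caE_i)=f_i-d_{i+1}-d_{i+2}$, and so
\begin{equation}\label{e:telescope}
\sum_{i\ge j}c_1(\caE_i)\equiv\sum_{i\ge j}f_i-d_{j+1}\pmod 2.
\end{equation}
If $I$ is an isotropic subbundle of an orthogonal bundle $W$, then
\begin{equation}\label{e:w2}
w_2(W)=w_2(I^\perp/I)+c_1(I)\pmod 2.
\end{equation}
Indeed, $W$ is topologically the orthogonal sum of $I^\perp/I$ and $I\oplus I^*$, and the second summand is the complexification of the real bundle underlying $I$. We apply this on the Borel construction. It gives
\[
r^*w_2(E)=w_2(\caE_0)+\sum_{i>0}c_1(\caE_i),
\]
where the first term is absent in case (4).

In case (3), \eqref{e:E0} and \eqref{e:w2} give $w_2(\caE_0)=w_2(E^{(0)})+d_2$. Add \eqref{e:telescope} with $j=1$. The class $d_2$ cancels, leaving $w_2(E^{(0)})+\sum_{i\ge1}f_i$.

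In case (4), the sequence \eqref{e:exact} for $i=\frac12$ gives $2d_{3/2}=f_{1/2}-c_1(E^{(1/2)})$. With coefficients in $\Q/\Z$, formula \eqref{e:telescope} then yields
\[
r^*b=\tfrac12\sum_{i\ge1/2}f_i-\tfrac14\bigl(f_{1/2}-c_1(E^{(1/2)})\bigr)=c|_Y.\qedhere
\]
\end{proof}

Lemma \ref{l:slice}, Corollary \ref{c:equiv} and Proposition \ref{p:twist} prove Theorem \ref{t:equiv}. Since $Y$ is a smooth closed subvariety of an open subset of $\caP$, the polynomials and microlocal multiplicities for orbits in $Y$ are the same whether computed in $Y$ or in $\caP$.

\subsection{Proof of Theorem \ref{t:main}}\label{s:mainproof}
(a) By Remark \ref{r:integral} we may assume $\lam$ is integral. For $\Sp(E)$, use case (2) of Theorem \ref{t:equiv}. For $\Spin(E)$, use \eqref{e:cover} and cases (2)--(4).

For $\SL(E)$, we may replace $L$ by $L\times\C^\times$, with the second factor acting trivially. This does not change the equivariant perverse sheaves. The new group is the cover of the centralizer of $\lam$ in $\GL(E)$ that extracts an $n$th root of the determinant. So \eqref{e:cover} and case (1) apply.

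In general, $G$ is a central quotient of a product of such groups and a torus. The set $\Xi_\chi$ then embeds in the product of the corresponding sets for the factors. Both the polynomials and the microlocal multiplicities are multiplicative under exterior products. So we may take the product of the data $(K,\caP,c,\eps)$.

(b) Let $(Q,\caV)\in\Xi(K,\caP,c)$. The twist cancels in $\End(\caV)$, which is therefore an ordinary $K$-equivariant local system. The component groups for $K$ acting on $\caP$ are abelian: they are quotients of those for the full flag variety, which are subquotients of tori. Thus every pullback of $\End(\caV)$ is a sum of local systems of rank one.

In an exceptional factor of $G$, choose a nilpotent element $x$ of type $G_2(a_1)$, $F_4(a_3)$, or (in type $E$) $D_4(a_1)$. These are even, and their component groups in the adjoint group are $S_3$, $S_4$ and $S_3$ \cite[\S13.1]{Ca}. Let $2\lam$ be the neutral element of an $\mathfrak{sl}_2$-triple with $x\in\frg(-1)$. Then $\lam$ is integral, $L_x$ is the reductive centralizer of $x$, and $A_L(x)$ maps onto $S_3$. Since $L$ is connected, $\pi_1(L\cdot x)$ also maps onto $S_3$.

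Let $\mathcal L$ be given by the two-dimensional irreducible representation of $S_3$. Then $\End(\mathcal L)$ contains $\mathcal L$, so it is not a sum of local systems of rank one.\qed

\section{finite covers and the three-step case}\label{s:finite}

We return to an arbitrary $G$, with the notation of \eqref{e:chart}. Let $\pi:\bar\frs\to V$ be the projection. For a $K$ orbit $Q$ on $\caP$, put
\[
Z_Q=\{s\in\bar\frs\mid\exp(s)\cdot\frp\in\overline Q\}.
\]
Call $Q$ \emph{small} if $Z_Q\cap\ker\pi=\{0\}$.

\begin{prop}\label{p:finite}
Suppose $Q$ is small. Then $\pi:Z_Q\to V$ is finite, and $Z_Q$ has a dense $L$ orbit $L\cdot z$. Put $x=\pi(z)$, so that $A_L(z)\subset A_L(x)$.

Let $\gamma=(Q,\caV)\in\Xi(K,\caP)$, and let $\sigma$ be the character of $A_L(z)$ on the stalk of $\caV$ at $\exp(z)\cdot\frp$. For every $\psi'=(L\cdot x',\rho')\in\Xi(L,V)$,
\begin{equation}\label{e:finite}
\sum_{\rho}\bigl[\Ind_{A_L(z)}^{A_L(x)}\sigma:\rho\bigr]\,P_{\psi',(L\cdot x,\rho)}
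=\sum_{\psi\in\Xi(K,\caP)}a(\psi',\psi)\,P_{\psi,\gamma}.
\end{equation}
Here $\rho$ runs over the irreducible representations of $A_L(x)$, and $a(\psi',\psi)$ is the multiplicity of $\rho'$ in the $A_L(x')$-module
\[
\bigoplus_{z'\in Z_Q,\ \pi(z')=x'}\con(\psi)_{\exp(z')\cdot\frp}.
\]
\end{prop}

\begin{proof}
By \eqref{e:chart}, $\bar N\times Z_Q$ is open in $\overline Q$. So $Z_Q$ is irreducible, and $\per(\gamma)$ restricts, up to shift, to an intersection cohomology complex on it.

The one-parameter subgroup defined by $\lam$ grades $\C[Z_Q]$ and $\C[V]$ positively. The fiber over $0$ is a single point, so the graded Nakayama lemma shows that $\pi$ is finite on $Z_Q$. Hence $L$ has finitely many orbits on $Z_Q$, and one of them, $L\cdot z$, is dense. For dimension reasons it is the full preimage of $L\cdot x$.

Finite pushforward commutes with intermediate extension. So the pushforward of our complex is the intersection cohomology complex of $(L\cdot x,\Ind\sigma)$. Its stalk at $x'$ is the sum of the stalks over the fiber. Taking the graded multiplicity of $\rho'$ gives \eqref{e:finite}.
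\end{proof}

The construction of \cite{BT} concerns orbits for which $Z_Q$ maps isomorphically to its image. When the degree is larger, $\Ind\sigma$ can have constituents of higher dimension.

Let $G$ be an adjoint exceptional group, and let $2\lam$ be the neutral element of an even nilpotent orbit. That orbit meets $V$ in the open $L$ orbit $\caO=L\cdot x$, and its component group is $A_L(x)$. By \cite[\S13.1]{Ca}, this group is nonabelian in the ten cases listed next.

\begin{theorem}\label{t:exc}
\textup{(a)} Suppose the orbit is $F_4(a_3)$; $D_4(a_1)$ in $E_6$, $E_7$ or $E_8$; $E_7(a_5)$ in $E_7$; $E_8(a_6)$; or $E_8(b_5)$. Then there is a small orbit $Q$ for which $Z_Q\to V$ is surjective of degree three. Every character $\sigma$ of $A_L(z)$ comes from a local system on $Q$. Consequently \eqref{e:finite} expresses $P_{\psi',(\caO,\rho)}$, for all $\psi'$ and all $\rho$, as an integer combination of Kazhdan-Lusztig-Vogan polynomials for $(G,K)$.

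\textup{(b)} For $G_2(a_1)$, $E_8(a_7)$ and $E_8(b_6)$, no local system of rank greater than one on $\caO$ occurs on the left side of \eqref{e:finite}.
\end{theorem}

\begin{proof}
We first explain the last assertion of (a). For $F_4(a_3)$ we have $A_L(x)=S_4$, and a subgroup of index three is dihedral. Its four characters induce to
\[
[4]+[2,2],\qquad[1^4]+[2,2],\qquad[3,1],\qquad[2,1,1].
\]
In the other six cases $A_L(x)=S_3$, and the induced representations are $[3]+[2,1]$ and $[1^3]+[2,1]$. The trivial representation gives the constant sheaf on $V$, whose polynomial is $1$ if $\rho'$ is trivial and $0$ otherwise. So \eqref{e:finite} can be solved over $\Z$ for every $\rho$.

\emph{Step 1: a small orbit for $F_4(a_3)$ and $D_4(a_1)$.}
Use the standard inclusions $\Spin(9)\subset F_4\subset G$, and take $E$, $\lam$, $x$ and $\Delta$ from Example \ref{ex:spin9}. In $F_4$, the element $2\lam$ has weighted diagram $0200$, which is that of $F_4(a_3)$. In type $E$, the element $x$ has Jordan type $(5,3)$ in a Levi subalgebra of type $D_4$, so it is of type $D_4(a_1)$.

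We have $\lam=\beta^\vee+\beta'^\vee$ for the long roots $\beta=e_1+e_2$ and $\beta'=e_1+e_3$. Any root other than $\beta,\beta'$ has pairing at most $1$ with each of these coroots. Three things follow:
\begin{itemize}
\item $\frg(i)=0$ for $i>3$;
\item $\frg(3)=\frg_\beta\oplus\frg_{\beta'}$;
\item $\beta^\vee$ acts by $1$ on $\frg(2)$.
\end{itemize}

Put $z=\artanh x=x+x^3/3$, computed in $\mathfrak{so}(E)$. Put $u=\exp(z)$, $F=uF_\circ$ and $Q=Ku\cdot\frp$. Let $\Sigma\subset\caP$ be the set of parabolic subalgebras whose nilradical meets $\frk$ nontrivially. It is closed and $K$-stable.

By Lemma \ref{l:slice} there is a nonzero vector $f_0\in F^1\cap E^{(0)}$. A vector $v$ spanning the Jordan block of size one lies in $F^0\cap E^{(0)}$. So $f_0\wedge v\in\mathfrak{so}(E)$ is a nonzero element of $\Ad(u)\fru\cap\frk$. Thus $\overline Q\subset\Sigma$.

Now let $0\ne s\in\frg(-3)=\ker\pi$. Conjugating by $L$, we may assume $s\in\frg_{-\beta}$. By $\mathfrak{sl}_2$-theory, $\ad(s)$ is injective on $\frg(2)$. Let $w=w_1+w_2+w_3$ with $w_i\in\frg(i)$. The components of $\Ad(\exp s)w$ in degrees $3$, $1$ and $-1$ are $w_3$, $w_1$ and $[s,w_2]$. So $\Ad(\exp s)w\in\frk$ forces $w=0$. Hence $\exp(s)\cdot\frp\notin\Sigma$, and $Q$ is small.

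Since $\pi(z)=x$ lies in the open orbit, $Z_Q\to V$ is surjective and $L\cdot z$ is dense in $Z_Q$.

\emph{Step 2: local systems on $Q$.}
We construct a convenient element $\lam'\in\mathfrak{so}(E)$ whose eigenspaces split $F$. Consider a Jordan block with basis $v_m,\dots,v_{-m}$, where $m\ge1$, $v_j\in E_j$ and $xv_j=v_{j-1}$. Put $f=uv_m$. Since $yuy^{-1}=u^{-1}$ and $u^2=1+2x+2x^2+\cdots$,
\[
\langle f,yf\rangle=\pm\langle u^2v_m,v_m\rangle=\pm2\langle v_{-m},v_m\rangle\ne0.
\]
So the isotropic vectors $f$ and $yf$ span a nondegenerate $y$-stable plane $W$.

For $|j|<m$, the vector $u(1-x)v_{j+1}=(1-x^2)^{1/2}v_{j+1}$ is a $y$-eigenvector in $F^j$. It is orthogonal to $f$, and hence to $W$. These vectors form a basis of $W^\perp$ in the block, adapted to $F$. So $F$ induces a $y$-stable self-dual filtration of $W^\perp$, and we choose a $y$-stable self-dual splitting of it. Give $f$ degree $m$ and $yf$ degree $-m$. Doing this in both blocks, and giving $v$ degree $0$, defines $\lam'$. In suitable coordinates,
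\[
\lam'=(2,1,1,0),\qquad\theta\lam'=(-2,-1,1,0).
\]

Let $C$ be the centralizer in $G$ of $\lam'$ and $\theta\lam'$. It contains $\Delta$. It is a $\theta$-stable Levi factor of $P'\cap\theta P'$, where $P'=uPu^{-1}$. Hence $A_K(u\cdot\frp)=\pi_0(K\cap C)$.

In $F_4$, no root $\frac12(\pm1,\pm1,\pm1,\pm1)$ vanishes on $\lam'+\theta\lam'$. So $C\subset\Spin(9)$, and $K\cap C$ lies in the connected group $\Spin(9)^\theta$. It therefore maps to the stabilizer of $F$ in $\SO(5)\times\SO(4)$. Proposition \ref{p:retract} retracts that stabilizer onto $\Delta/\{\pm1\}$. Thus all four characters of $\Delta$ extend to $A_K(u\cdot\frp)$.

In type $E$, the joint $(3,-3)$-eigenspace of $\ad(\lam')$ and $\ad(\theta\lam')$ is a line. It is spanned by the wedge $\omega$ of the vectors $f$ from the two blocks. The Killing form pairs $\omega$ nontrivially with $\theta\omega$, so $K\cap C$ acts on $\omega$ by signs. An element of $\Delta$ that acts by $-1$ on the blocks of sizes $3$ and $1$ sends $\omega$ to $-\omega$. So some character of $A_K(u\cdot\frp)$ is nontrivial on $A_L(z)$.

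\emph{Step 3: the degree.}
In $F_4$ we have $L_x=S_4$. Let $t$ be an element of order three in it. Since $x$ is distinguished, the centralizer of $t$ in $F_4$ is semisimple, and so has type $A_2\times A_2$. The element $x$ is distinguished there, hence regular. So $\ad(\lam)$ does not have the eigenvalue $-3$ on this centralizer. As $x^3\neq0$, we get $tz\ne z$.

In $F_4$, the group $L_z$ contains the maximal subgroup $\Delta$ of $S_4$, so $L_z=\Delta$. In type $E$, the subgroup $A_L(z)$ of $S_3$ is nontrivial by Step 2 and omits the image of $t$. So it has order two. With Step 2, this proves (a) in the first four cases.

\emph{Step 4: the other three cases of \textup{(a)}.}
We use a Bott-Samelson variety, as in \cite[\S4]{BT}. In Bourbaki's numbering, $\lam$ takes the value $1$ on the simple roots numbered $4,7$ for $E_7(a_5)$ and $E_8(a_6)$, and on those numbered $4,7,8$ for $E_8(b_5)$. It vanishes on the others. For each such $j$, let $P_j\supset P$ be obtained by adding the $j$th simple root to the Levi factor. Below, omit the index $8$ when it does not occur.

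We have $V=V_4\oplus V_7\oplus V_8$, where $V_j=V\cap\frp_j$. Moreover $\frp_j\cap\bar\fru=V_j$ for $j=7,8$. The variety $P_4/P$ is the one treated above for $E_6$. Let $Q'\subset P_4/P$ be the orbit found there, and put $Q_1=K\cdot Q'$. Then $\overline{Q_1}=K\times_{K\cap P_4}\overline{Q'}$, and $Z_{Q_1}=Z_{Q'}$ by a dimension count. Let $\widehat Q_1$ be the preimage of $\overline{Q_1}$ in $G$, and consider the proper multiplication map
\[
\tau:\caX=\widehat Q_1\times_PP_7\times_PP_8/P\longrightarrow\caP.
\]
Its image is the closure of a $K$ orbit $Q$.

On the dense open subset $\bar N\times Z_{Q'}\times V_7\times V_8$ of $\caX$, the map $\tau$ is
\[
(n,s,x_7,x_8)\mapsto n\exp(s)\exp(x_7)\exp(x_8)\cdot\frp.
\]
This is a closed embedding into the open cell, because $x_7$ and $x_8$ can be read from the degree $-1$ part of the logarithm. So $\tau$ is birational onto $\overline Q$, and $Z_Q\simeq Z_{Q'}\times V_7\times V_8$ over $V$. Thus $Q$ is small, of degree three.

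By equivariance, $\tau$ is an isomorphism over $Q$. We get a $K$-equivariant map $Q\to Q_1$, along which the local systems from $Q'$ pull back. The projection of $\caO$ to the open orbit in $V_4$ has connected fibers. So $A_L(x)=S_3$ maps onto, and hence isomorphically to, the group $S_3$ for $E_6$. Both characters of $A_L(z)$ therefore occur.

\emph{Step 5: proof of \textup{(b)}.}
For $G_2(a_1)$ we have $\bar\frs=V$, so $A_L(z)=A_L(x)$ and $\Ind\sigma$ has dimension one.

In the two remaining cases we show that no small $Q$ has $\pi(Z_Q)=V$. Let $M$ be the standard Levi subgroup of type $E_7$. The weighted diagram of $2\lam$ restricts to that of $A_3+A_2+A_1$ for $E_8(a_7)$, and to that of $A_4+A_2$ for $E_8(b_6)$. These two orbits correspond to the two factors of the maximal subalgebra $\mathfrak{sl}_2\times\mathfrak{sl}_2$ of $E_7$. Under that subalgebra, the adjoint representation has highest weights
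\[
(2,0),\ (0,2),\ (2,4),\ (4,2),\ (4,6),\ (6,4),\ (8,2);
\]
see \cite{Se}. In particular, each factor is the centralizer of the other, and $\frm(-3)\ne0$ in both cases.

Let $x_1\in\frm(-1)$ be the nilpotent element of the relevant factor. Suppose $Q$ is small and $z_1\in Z_Q$ lies over $x_1$. The fiber is finite, so $z_1$ is fixed by the identity component of $L_{x_1}$. That group contains the connected center of $M$ and the other factor. This forces $z_1=x_1$.

A calculation in $\SL(2)$ shows that the parabolic subalgebra $\exp(x_1)\cdot(\frp\cap\frm)$ is opposite to its image $\exp(-x_1)\cdot(\frp\cap\frm)$ under $\theta$. So $(K\cap M)\exp(x_1)\cdot\frp$ is open in $M\cdot\frp$. Then $\overline Q\supset M\cdot\frp$, and $Z_Q\supset\frm(-3)$. This contradicts smallness.
\end{proof}

\begin{remark}
The $p$-adic polynomials for $F_4(a_3)$ were tabulated by Ciubotaru \cite{Ci}. Theorem \ref{t:exc} identifies those attached to the open orbit in terms of the real group. The negative results, Theorems \ref{t:main}(b) and \ref{t:exc}(b), exclude specific geometric constructions. They do not exclude numerical identities of some other origin.\qed
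\end{remark}

\section{remarks on micro-packets}

Let $G$ be simply connected, simple and classical, and let $\lam$ be hyperbolic. By \cite{Lu2}, the set $\Xi(L,V)$ parametrizes unipotent representations $\pi_F(\gamma)$ of the inner forms of the split adjoint $p$-adic group dual to $G$. The central character $\chi$ determines the inner form. The numbers $P_{\psi,\gamma}(1)$ give the multiplicities of irreducible representations in standard ones; see \cite{So}. By Theorem \ref{t:main}, each of these multiplicities is the value at $1$ of a Kazhdan-Lusztig-Vogan polynomial.

Following \cite{ABV,V2}, the micro-packet of an orbit $\caO$ consists of those $\pi_F(\gamma)$ with $m^\mic_\caO(\per(\gamma))\ne0$. In \cite[\S6]{BT}, real groups produce a subset of this packet, which is the whole packet when $\varphi$ is surjective. Formula \eqref{e:main} removes that condition in classical types. For every $\chi$, the members of the packet with parameter in $\Xi_\chi$ are exactly
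\[
\bigl\{\pi_F(\gamma)\ \big|\ \gamma\in\Xi_\chi,\ m^\mic_{Q_\caO}(\per(\gamma_\R))\neq0\bigr\},
\]
and the microlocal multiplicities on the two sides are equal. The full micro-packets for all these inner forms are thus determined by characteristic cycles of Harish-Chandra modules.

\end{document}
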